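# Hyperbolic tori in three time scales problems at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** *A pendulum is coupled to a slow and a fast rotator whose frequency ratio is of order $\eta$. Its whiskered tori were known to exist for couplings $|\varepsilon|<O(\eta^2)$. We remove the smallness condition. For a generic trigonometric perturbation and every real $\varepsilon$ outside a finite set, the tori exist for small $\eta$ and for all frequencies but an exponentially small fraction. At large coupling they can contain transition layers, in which the pendulum jumps between two unstable positions. We also compute the limit of the Lyapunov exponent and show that the Lindstedt series converges in a disk independent of $\eta$.*

## §1. The Hamiltonian system.

**1.1.** We study
$$\mathcal H=\eta^{1/2}\Omega_1A_1+\eta\frac{A_1^2}{2J}+\eta^{-1/2}\Omega_2A_2+\frac{I^2}{2J_0}+J_0g_0^2(\cos\varphi-1)+\varepsilon f(\varphi,\alpha_1,\alpha_2).\tag{1.1}$$
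Here $I,A_1,A_2$ are conjugate to the angles $\varphi,\alpha_1,\alpha_2$, the constants $\Omega_1,\Omega_2,J,J_0,g_0$ are positive, and $f$ is real analytic on $\mathbb T^3$.

We look for invariant tori
$$\varphi=n\psi_1+u(\psi),\qquad \alpha_1=\psi_1+h(\psi),\qquad \alpha_2=\psi_2,\qquad \psi\in\mathbb T^2,\tag{1.2}$$
with $n\in\mathbb Z$, on which the motion is $\psi\to\psi+\omega t$. The velocities determine $I,A_1$, and the energy determines $A_2$. We write
$$\delta=(\eta J_0/J)^{1/2},\qquad \omega_1=\delta\mu,\qquad \omega_2=\eta^{-1/2}\Omega_2,\tag{1.3}$$
with $\mu$ in a fixed compact subinterval of $(0,\infty)$. For a fixed $\tau\ge1$ we require
$$|\omega\cdot\nu|\ge C|\nu|^{-\tau}\qquad\text{for all }\nu\in\mathbb Z^2\setminus\{0\}.\tag{1.4}$$
If $\tau>1$, this excludes a set of $\mu$ of measure $O(C/\delta)$.

Averaging the equation for $\dot\alpha_1$ gives $\omega_1=\eta^{1/2}\Omega_1+\eta A_1'/J$, where $A_1'$ is the mean action. So every such torus is "twistless" in the sense of [GGM1].

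**1.2.** Gallavotti, Gentile and Mastropietro [GGM1, Theorem 1.4] take $f$ an even trigonometric polynomial and $C=\Omega e^{-s\eta^{-1/2}}$. They construct hyperbolic tori with $n=0$, and their whiskers, as convergent series for $|\varepsilon|<O(\eta^2)$. This improved the bound $O(\eta^{9/2+})$ of [GGM3]. Their Remark 5.16 suggests that the exponent 2 may be nearly optimal.

**1.3.** Put $\alpha=\alpha_1$, $\beta=\alpha_2$, and
$$W=g_0^2(\cos\varphi-1)+\frac{\varepsilon f}{J_0},\qquad \overline W(\varphi,\alpha)=\frac1{2\pi}\int_0^{2\pi}W\,d\beta,\qquad V(\alpha)=\max_\varphi\overline W(\varphi,\alpha).$$

**Definition.** *A real $\varepsilon$ is regular if, for every $\alpha$, the function $\overline W(\cdot,\alpha)$ has at most two global maximum points, these are nondegenerate, and $\overline W_\alpha$ takes different values at them when there are two.*

A value of $\alpha$ with two maximum points is a *switching point*. Elsewhere the maximum point is denoted by $\varphi_*(\alpha)$. For every $f$, all small $\varepsilon$ are regular and have no switching points.

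Define $E>\max V$ and $P$ by
$$P(\alpha)=\sqrt{2(E-V(\alpha))},\qquad \frac1{2\pi}\int_0^{2\pi}\frac{d\alpha}{P(\alpha)}=\frac1\mu .\tag{1.5}$$
Near a maximum point $\alpha_0$ of $V$ one has $V\ge\max V-c(\alpha-\alpha_0)^2$. Hence the integral diverges as $E\downarrow\max V$, and $E$ exists and is unique.

**1.4. Theorem.** *Let $f$ be real analytic and let $\varepsilon\in\mathbb R$ be regular. There are $s,\eta_0>0$ such that the following holds for $\eta<\eta_0$ and every $\omega$ satisfying (1.3), (1.4) with $C=e^{-s\eta^{-1/2}}$.*

- *There is an analytic invariant torus (1.2) with rotation vector $\omega$.*
- *It is hyperbolic, with three-dimensional whiskers and Lyapunov exponents $\pm\bar g$. As $\eta\to0$, uniformly in $\mu$,*
$$\bar g=\frac{\mu}{2\pi}\int_0^{2\pi}\frac{\sqrt{-\overline W_{\varphi\varphi}(\varphi_*(\alpha),\alpha)}}{P(\alpha)}\,d\alpha+o(1).\tag{1.6}$$
- *On the torus the pendulum follows the global maximum of $\overline W$. Near each switching point it passes from one maximum to the other along a separatrix, in the sense of Lemma 3.4.*
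- *If there are no switching points, one can take $C=e^{-s/\eta}$.*

*Moreover, consider the trigonometric polynomials $f$ of given degrees $N,N_0\ge1$ in $(\alpha_1,\alpha_2)$ and $\varphi$, or only the even ones. For $f$ outside a proper algebraic subset, all real $\varepsilon$ but finitely many are regular.*

The same construction has a perturbative complement, valid for every $f$.

**1.5. Theorem.** *For every real analytic $f$ there are $\varepsilon_0,s,\eta_0>0$ with the following property. Let $\eta<\eta_0$ and let (1.3), (1.4) hold with $C=e^{-s/\eta}$. Then the series in $\varepsilon$ for the torus with $n=0$, for its Lyapunov exponent, and for its whiskers over $|\varphi|\le\frac32\pi$ converge for $|\varepsilon|<\varepsilon_0$.*

**1.6. Remark.** The main novelty is that $\varepsilon$ is arbitrary in Theorem 1.4. Later work on three time scales, such as [BB, Pr], treats splitting and diffusion for couplings that vanish as a power of $\eta$. A term of order one is allowed in [GGM3, §7] and in [Gu], but it must be monochromatic in the rotator angles, and the rest of the coupling is small. Large fast forcing of one degree of freedom is treated in [BGW]. We know of no earlier result for (1.1) with a general coupling of order one.

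Minimizing periodic orbits of a *fixed* generic mechanical system are known to be hyperbolic [KZ, Ch]. Here the averaged system is singular as $\eta\to0$, so a quantitative bound is needed.

**1.7.** We eliminate the fast angle up to an exponentially small error, as in Neishtadt's averaging [N], and minimize the remaining action. A layer can slide at almost no cost, so the second variation nearly degenerates. The key estimate is that it stays above a constant times $\delta$. A Newton scheme then loses only powers of $\delta$ and $C$, which the exponentially small error absorbs.

Several ingredients are borrowed.

- The pinning of a layer where two wells exchange depth is known for scalar equations [AMP]. Here it is combined with a rotator that reacts to the layer and with a fast forcing.
- The count of layer actions is that of Modica and Mortola [MM].
- The use of translations to obtain analyticity is Angenent's parameter trick [A].
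- The Newton step extends the configuration space method of [SZ, LM] by a hyperbolic direction. See [FLS] for another a posteriori theorem for whiskered tori.

**1.8.** Approximate tori are built in §2 and §3, and §4 bounds the second variation. Theorem 1.4 is proved in §5 and Theorem 1.5 in §6. Appendix A1 contains the Newton scheme and Appendix A2 the genericity statement.

The letter $c$ denotes positive constants independent of $\delta,\mu,C$. The symbol $o(1)$ refers to $\delta\to0$, uniformly in $\mu$. Throughout, $\delta$ is small.

## §2. Elimination of the fast rotator.

**2.1.** Set $x=\alpha/\delta$, $q=(\varphi,x)$ and $U(q,\beta)=W(\varphi,\delta x,\beta)$. Set also $\lambda=\omega_2$ and $T=2\pi/\omega_1$; both are of order $\delta^{-1}$. The equations of motion become $\ddot q+\nabla U(q,\beta)=0$, $\dot\beta=\lambda$.

With $\theta=\psi_1/\omega_1$, a torus (1.2) is a function $q(\theta,\beta)$, $2\pi$-periodic in $\beta$, such that
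$$q(\theta+T,\beta)=q(\theta,\beta)+(2\pi n,2\pi/\delta),\tag{2.1}$$
$$\mathcal E(q):=D^2q+\nabla U(q,\beta)=0,\qquad D=\partial_\theta+\lambda\partial_\beta .\tag{2.2}$$
Let $\Pi$ be the mean over $\beta$ and $\langle\cdot\rangle$ the mean over $(\theta,\beta)$. Let $\|\cdot\|_\sigma$ be the supremum norm on the strip $|\mathrm{Im}\,\theta|,|\mathrm{Im}\,\beta|<\sigma$. Fix $r>0$ such that $W$ is holomorphic and bounded when its arguments have imaginary parts at most $4r$.

**2.2.** Take an even smooth function $\chi$, equal to 1 on $[-\frac14,\frac14]$ and supported in $[-\frac12,\frac12]$. On the harmonics $e^{i(k\theta+\nu\beta)}$, with $k\in\omega_1\mathbb Z$ and $\nu\in\mathbb Z$, define two multipliers:
$$\chi_\lambda=\chi(k/\lambda),\qquad R=\frac{\chi(k/\lambda)}{(k+\lambda\nu)^2}\ \ (\nu\ne0),\qquad R=0\ \ (\nu=0).$$
The operator $R$ is real and symmetric, and $D^2R=-\chi_\lambda(1-\Pi)$.

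The function $z\mapsto\chi(z)(z+\nu)^{-2}$ and its first two derivatives are $O(\nu^{-2})$. So its Fourier transform has $L^1$ norm $O(\nu^{-2})$. Hence $R$ is a convolution over real translations with a kernel of $L^1$ norm $O(\delta^2)$. Likewise $\chi_\lambda$ has a kernel of norm $O(1)$.

Landau's inequality $\|Dg\|^2\le4\|g\|\,\|D^2g\|$, applied along the flow lines, now gives in all supremum norms
$$\|R\|\le c\delta^2,\qquad\|DR\|\le c\delta .\tag{2.3}$$

**2.3.** Let $\bar q(\theta)=(\bar\varphi,\bar x)$ be continuous and satisfy (2.1). Put $\bar\alpha=\delta\bar x$ and assume $|\mathrm{Im}\,\bar\varphi|,|\mathrm{Im}\,\bar\alpha|\le2r$. By (2.3) the equation
$$\tilde q=R\,\nabla U(\bar q+\tilde q,\beta)\tag{2.4}$$
is solved by contraction, among periodic functions holomorphic for $|\mathrm{Im}\,\beta|<r$. The solution satisfies $\tilde q=O(\delta^2)$ and $D\tilde q=O(\delta)$. The map $\bar q\mapsto\tilde q$ is holomorphic, preserves reality, and commutes with translations of $\theta$.

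Write $g=\nabla U(\bar q+\tilde q,\beta)$ and define
$$\mathcal S(\bar q)=\int_0^T\Big[\tfrac12|\dot{\bar q}|^2-\Pi U(\bar q+\tilde q,\beta)+\tfrac12\Pi(\tilde q\cdot g)\Big]d\theta .$$
Since $\tilde q=Rg$ and $R$ is symmetric, the variations of $\tilde q$ cancel in the variation of $\mathcal S$. The Euler–Lagrange equation is therefore
$$\ddot{\bar q}+\Pi g=0 .\tag{2.5}$$
In particular,
$$\ddot{\bar\varphi}=-\overline W_\varphi(\bar\varphi,\bar\alpha)+O(\delta^2),\qquad \ddot{\bar x}=O(\delta).\tag{2.6}$$

Sections 2.2–2.4 also hold for complex $\varepsilon$ in a bounded set, with holomorphic dependence on $\varepsilon$.

**2.4. Lemma.** *Let $\bar q$ solve (2.5), with $|\dot{\bar q}|\le c$ on the real axis. Suppose it is holomorphic for $|\mathrm{Im}\,\theta|<\sigma_1$, where $\sigma_1\ge c$, and that $|\mathrm{Im}\,\bar\varphi|,|\mathrm{Im}\,\bar\alpha|\le2r$ there. Put $q_0=\bar q+\tilde q$. Then, on a strip of width $\sigma_0$ independent of $\delta$,*
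$$\dot{\bar q},\ \ddot{\bar q}=O(1),\qquad \tilde q,\ \partial_\theta\tilde q=O(\delta^2),\qquad D\tilde q,\ D\partial_\theta\tilde q=O(\delta),\tag{2.7}$$
$$\|\mathcal E(q_0)\|_{\sigma_0}\le c\,\delta^{-1}e^{-\lambda\sigma_1/8}.\tag{2.8}$$

*Proof.* The contraction (2.4) also works among functions holomorphic for $|\mathrm{Im}\,\theta|<\sigma_1$. Then (2.7) follows from (2.3), (2.5) and Cauchy's estimate.

By (2.4) and (2.5), $\mathcal E(q_0)=(1-\chi_\lambda)(1-\Pi)g$. This contains only harmonics with $|k|\ge\lambda/4$, and their coefficients are $O(e^{-|k|\sigma_1})$. Summing them on $|\mathrm{Im}\,\theta|\le\sigma_1/2$ gives (2.8). ∎

**2.5. Lemma.** *A real solution of (2.5) with $|\dot{\bar q}|\le c$ satisfies the hypotheses of Lemma 2.4 with $\sigma_1$ independent of $\delta$. If also $\bar a:=-\overline W_{\varphi\varphi}(\bar\varphi,\bar\alpha)\ge c$ everywhere, one can take $\sigma_1=c/\delta$.*

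*Proof.* Work in the complex Banach space of continuous $T$-periodic functions. For small real $z$, the curve $Z(z)=\bar q(\cdot+z)-\bar q$ solves
$$Z''=F(Z),\qquad Z(0)=0,\qquad Z'(0)=\dot{\bar q}.$$
Here $F(Z)$ is $-\Pi g$ evaluated at $\bar q+Z$. It is holomorphic and bounded on the ball of radius $r$, uniformly in $\delta$. By Cauchy's existence theorem, $Z$ extends to a disk $|z|<\sigma_1$ independent of $\delta$. The formula $\bar q(\theta+z)=\bar q(\theta)+Z(z)(\theta)$ gives the extension of $\bar q$.

Now suppose $\bar a\ge c$, and let $Z_1,Z_2$ be increments of $\bar\varphi,\bar\alpha$. By the maximum principle, $(\bar a-\partial_\theta^2)^{-1}$ is bounded uniformly in $\delta$. The first component of (2.5) reads
$$Z_1=(\bar a-\partial_\theta^2)^{-1}\mathcal N(Z_1,Z_2),\qquad \|\mathcal N\|\le c\big(\|Z_1\|^2+\delta^2\|Z_1\|+\|Z_2\|\big),$$
with $\mathcal N$ holomorphic. It thus determines $Z_1$ as a holomorphic function of $Z_2$ on a ball independent of $\delta$.

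For the translates of $\bar q$, the second component then reads $Z_2''=\delta^2F_2(Z_2)$, with $F_2$ bounded and holomorphic and $Z_2'(0)=O(\delta)$. Its solution extends to $|z|<c/\delta$. ∎

## §3. Two examples, and the layers in the general case.

**3.1.** First let $f=\cos(\varphi+\alpha_1)+\cos(\varphi+\alpha_2)$. Up to a constant,
$$J_0\overline W=\mathrm{Re}\big[(J_0g_0^2+\varepsilon e^{i\alpha})e^{i\varphi}\big].$$
Every $\varepsilon\neq\pm J_0g_0^2$ is regular and has no switching points. For $|\varepsilon|>J_0g_0^2$ the maximum point winds around the circle, and $n=-1$.

Next add $\cos2\varphi$ to this $f$, and take $\varepsilon>J_0g_0^2$. Put $c_1=J_0g_0^2+\varepsilon\cos\alpha$ and $y=\sin\varphi$. Maximizing over the sign of $\cos\varphi$ leaves, up to a constant,
$$\varepsilon(1-2y^2)+|c_1|\sqrt{1-y^2}-\varepsilon y\sin\alpha .$$
This has negative second derivative in $y$ and an interior maximum. The sign of $\cos\varphi$ at the maximum is that of $c_1$. So $\varepsilon$ is regular, and the two simple zeros of $c_1$ are switching points.

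**3.2.** Now fix any regular $\varepsilon$, and put $\Phi=V-\overline W\ge0$. At a switching point the values of two analytic branches of local maxima cross transversally. Switching points are therefore isolated. They form a closed set by nondegeneracy, so there are finitely many, $\alpha^{(1)},\dots,\alpha^{(M)}$. We extend the index $j$ periodically.

The set $\{\Phi=0\}$ consists of disjoint compact arcs $\Gamma_j$ lying over $[\alpha^{(j)},\alpha^{(j+1)}]$, or of one closed curve if $M=0$. Let $\varphi_j^-$ and $\varphi_j^+$ be the left and right limits of $\varphi_*$ at $\alpha^{(j)}$. Then
$$\overline W_\alpha(\varphi_j^+,\alpha^{(j)})>\overline W_\alpha(\varphi_j^-,\alpha^{(j)}).\tag{3.1}$$

The frozen equation $\ddot\phi=\Phi_\varphi(\phi,\alpha^{(j)})$ has two separatrices from $\varphi_j^-$ to $\varphi_j^+$, one along each arc of the circle. We normalize each to be at the midpoint of its arc at $t=0$. Let $L_j$ be the smaller of their actions $\int(\frac12\dot\phi^2+\Phi)\,dt$.

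**3.3.** Minimize $\mathcal S$ over real $H^1$ curves satisfying (2.1), with $n$ free. The non-kinetic part of $\mathcal S$ is bounded, invariant under translations of $\bar q$ by periods of $U$, and continuous for uniform convergence. So a minimizer $\bar q$ exists, and it solves (2.5). We write $t$ for its argument.

**3.4. Lemma.** *The minimizer has the following properties.*

*(a) $\dot{\bar x}=P(\bar\alpha)+o(1)$, $\ |\dot{\bar\varphi}|\le c$, and $\int_0^T(\dot{\bar\varphi}^2+\ddot{\bar\varphi}^2)\,dt\le c$.*

*(b) There are times $t_j$, with $t_{j+M}=t_j+T$ and $\bar\alpha(t_j)=\alpha^{(j)}+o(1)$, such that $\bar\varphi(t_j+\cdot)$ is within $o(1)$ of one of the two separatrices, in $C^2$ on bounded intervals.*

*(c) For each $\gamma>0$ there is $K$ such that, for small $\delta$ and $t\in[t_j+K,t_{j+1}-K]$, the point $(\bar\varphi,\bar\alpha)$ is within $\gamma$ of $\Gamma_j$ and $|\dot{\bar\varphi}|+|\ddot{\bar\varphi}|\le\gamma$. If $M=0$, this holds for all $t$, with the closed curve in place of $\Gamma_j$.*

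*Proof.* We have
$$\tfrac12\dot{\bar x}^2+E-V=\tfrac12(\dot{\bar x}-P)^2+P\dot{\bar x},$$
and the integral of the last term does not depend on the curve. Since $T\delta^2=O(\delta)$, it follows that $\mathcal S=\mathrm{const}+\mathcal F+O(\delta)$, where
$$\mathcal F=\int_0^T\Big[\tfrac12\big(\dot{\bar x}-P(\bar\alpha)\big)^2+\tfrac12\dot{\bar\varphi}^2+\Phi(\bar\varphi,\bar\alpha)\Big]dt .$$

As a test curve, let $x$ solve $\dot x=P(\delta x)$. It has the correct period by (1.5). Within time $K$ of each switching point, let $\varphi$ be the separatrix of action $L_j$. Beyond time $K+1$, let $\varphi=\varphi_*(\delta x)$, and interpolate linearly in between. Letting $\delta\to0$ and then $K\to\infty$ shows that the minimizer satisfies
$$\mathcal F\le\sum_{j=1}^ML_j+o(1).\tag{3.2}$$

*Proof of (a).* The mean of $\dot{\bar x}$ is $\mu$, so (2.6) bounds $\dot{\bar x}$. Then $\dot{\bar x}-P(\bar\alpha)$ has Lipschitz constant $O(\delta)$ and bounded $L^2$ norm. It is therefore $O(\delta^{1/3})$. Likewise $\dot{\bar\varphi}$ is bounded, because it has bounded derivative and bounded $L^2$ norm. Finally $\overline W_\varphi^2\le c\,\Phi$, since $\Phi(\cdot,\alpha)$ is nonnegative with bounded second derivative. Together with (2.6) this bounds $\int\ddot{\bar\varphi}^2$.

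*Proof of (b).* By (a), $\bar\alpha$ is increasing. It spends a time of order $\delta^{-2/3}$ in each of the two intervals
$$\delta^{1/3}\le\pm(\alpha-\alpha^{(j)})\le2\delta^{1/3}.$$
By (3.2), there are times $t^\pm$ in these two stretches at which $\Phi=O(\delta^{2/3})$. By (3.1), $\Phi\ge c\delta^{1/3}$ near $\varphi_j^\mp$ at time $t^\pm$. Hence $\bar\varphi(t^\pm)=\varphi_j^\pm+o(1)$.

So between $t^-$ and $t^+$ the pendulum crosses the midpoint of one of the two arcs, in the direction from $\varphi_j^-$ to $\varphi_j^+$. Let $t_j$ be such a crossing time.

By (2.6), any sequence $\delta\to0$ has a subsequence along which $\bar\varphi(t_j+\cdot)$ converges in $C^2_{\rm loc}$ to a solution $\phi$ of the frozen equation. By (3.2) its action is finite. Its conserved energy $\frac12\dot\phi^2-\Phi$ is then integrable on $\mathbb R$, hence zero. So $\phi$ is one of the two separatrices.

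*Proof of (c).* By (b), the intervals $|t-t_j|\le K$ contribute to $\mathcal F$ at least $\sum L_j$, up to an error that vanishes as $\delta\to0$ and then $K\to\infty$. By (3.2), the integral of $\frac12\dot{\bar\varphi}^2+\Phi$ over the rest of the period vanishes in the same limit.

This integrand is uniformly Lipschitz, so it is uniformly small there. Thus $(\bar\varphi,\bar\alpha)$ is close to $\{\Phi=0\}$, and $\ddot{\bar\varphi}$ is small by (2.6). By continuity the point stays near a single arc. That arc is $\Gamma_j$, because $\bar\alpha$ runs from near $\alpha^{(j)}$ to near $\alpha^{(j+1)}$. ∎

## §4. Bounds on the second variation.

**4.1.** For a function $q$ satisfying (2.1), set
$$X=\partial_\theta q=(m,\ell),\qquad G=m^2+\ell^2,\qquad Bv=m\,Dv-v\,Dm .$$
Let $a=-W_{\varphi\varphi}$ and $b=W_{\varphi\alpha}$, evaluated along $q$, and let $e=(1,0)$.

The linearized operator $\mathcal L=D^2+U''$ satisfies $\mathcal LX=\partial_\theta\mathcal E$. The first component of this identity is
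$$-D^2m+am=\delta b\ell-\partial_\theta\mathcal E_1 .\tag{4.1}$$
For $\xi=wX+ve$ and $y=Dw$, the Leibniz rule gives
$$\begin{aligned}X\cdot\mathcal L\xi&=D(Gy+Bv)+\xi\cdot\partial_\theta\mathcal E,\\ e\cdot\mathcal L\xi&=D^2v-av+D(my)+y\,Dm+w\,\partial_\theta\mathcal E_1 .\end{aligned}\tag{4.2}$$
Accordingly, for pairs $Y=(y,v)$ we define
$$\mathcal Q(Y)=\big\langle Gy^2+2yBv+(Dv)^2+av^2\big\rangle,\qquad \|Y\|^2=\big\langle|y|^2+|v|^2+|Dv|^2\big\rangle .$$

Restrict the coefficients to a flow line $t\mapsto(t,\beta_0+\lambda t)$, on which $D$ is the time derivative. Completing the square in $y$ leaves the form
$$Q(v)=\int_{\mathbb R}\Big[\dot v^2+av^2-\frac{(Bv)^2}{G}\Big]dt,\qquad v\in H^1(\mathbb R).$$
The same letters with two arguments denote the associated symmetric bilinear forms.

Now take $q=q_0=\bar q+\tilde q$, with $\bar q$ the minimizer. Lemmas 2.4 and 2.5 apply by Lemma 3.4(a), and they give
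$$m=\dot{\bar\varphi}+O(\delta^2),\qquad \dot m=\ddot{\bar\varphi}+O(\delta),\qquad \ell=\dot{\bar x}+O(\delta^2)\ge c .\tag{4.3}$$

**4.2. Proposition.** *On every flow line, $Q(v)\ge c\,\delta\,\|v\|_{H^1}^2$.*

The proof occupies §§4.3–4.6.

**4.3.** We begin with two identities.

Suppose $F(\varphi,\alpha,\beta)$ has zero mean in $\beta$, and let $F_1$ be a periodic primitive in $\beta$. Along $q_0$ we have $F=\lambda^{-1}DF_1+O(\delta)$. Let $\bar a$ and $\bar b$ denote $-\overline W_{\varphi\varphi}$ and $\overline W_{\varphi\alpha}$ along $\bar q$. An integration by parts gives, for any $g\in W^{1,1}(\mathbb R)$,
$$\Big|\int(a-\bar a)g\Big|+\Big|\int(b-\bar b)g\Big|\le c\,\delta\int(|g|+|\dot g|).\tag{4.4}$$

Next, if $\zeta_0^2+\zeta_1^2=1$, expanding the squares gives the IMS localization formula
$$Q(v)=Q(\zeta_0v)+Q(\zeta_1v)-\int\frac{\ell^2}{G}\,(\dot\zeta_0^2+\dot\zeta_1^2)\,v^2 .\tag{4.5}$$

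**4.4.** We claim that
$$Q(v)\ge c_0\|v\|_{H^1}^2\qquad\text{if }v(t_j)=0\text{ for all }j,\tag{4.6}$$
with $c_0$ independent of $\delta$.

Let $\phi$ be a separatrix at $\alpha^{(j)}$. Put $\hat m=\dot\phi$, $\hat\ell=P(\alpha^{(j)})$, $\hat a=\Phi_{\varphi\varphi}(\phi,\alpha^{(j)})$ and $\hat r=\ddot\phi/\dot\phi$. Then $\dot{\hat r}+\hat r^2=\hat a$. So the form $Q$ built with these coefficients is
$$\hat Q(v)=\int\frac{\hat\ell^2}{\hat m^2+\hat\ell^2}\,(\dot v-\hat rv)^2\,dt .$$
If $v(0)=0$, then
$$v(t)=\int_0^t\frac{\hat m(t)}{\hat m(t')}\,(\dot v-\hat rv)(t')\,dt'.$$
The function $\hat r$ has a negative limit at $+\infty$ and a positive limit at $-\infty$. The kernel therefore decays exponentially in $|t-t'|$. By Young's inequality, $\hat Q(v)\ge c\|v\|_{H^1}^2$.

Apply (4.5) with $\zeta_0$ supported within $2K$ of the $t_j$, with $\zeta_1$ vanishing within $K$ of them, and with $|\dot\zeta_i|\le c/K$. The three terms are bounded as follows.

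- Near each $t_j$, Lemma 3.4(a),(b) and (4.3), (4.4) show that $Q$ is within $o(1)$ of $\hat Q$, as a form on $H^1$. Hence $Q(\zeta_0v)\ge c\|\zeta_0v\|^2_{H^1}$, with $c$ independent of $K$.
- For large $K$, Lemma 3.4(c) shows that $\bar a\ge c$ and that $m,\dot m$ are small on the support of $\zeta_1$. With (4.4) this gives $Q(\zeta_1v)\ge c\|\zeta_1v\|^2_{H^1}$.
- The last term of (4.5) is $O(K^{-2})\|v\|^2_{H^1}$.

Choosing $K$ large and then $\delta$ small proves (4.6). If $M=0$, the second bound alone gives (4.6) for all $v$, and the proposition follows.

**4.5.** It remains to control the sliding of the layers. Take a smooth $\zeta$, equal to 1 on $[-\frac12,\frac12]$ and supported in $[-1,1]$. For a small constant $\rho$, set
$$\Lambda=\rho/\delta,\qquad \zeta_j(t)=\zeta\big((t-t_j)/\Lambda\big),\qquad m_j=\zeta_jm .$$
The supports $\mathcal I_j$ of the $\zeta_j$ are disjoint. By Lemma 3.4 and (4.3), $\|m_j\|_{H^1}\le c$ and $|m(t_j)|\ge c$. Also $|m|+|\dot m|=o(1)$ on the support of $\dot\zeta_j$.

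We have $Bm_j=m^2\dot\zeta_j$. An integration by parts and (4.1) then give the exact formula
$$Q(m_j,v)=\int\zeta_j\,(\delta b\ell-\partial_\theta\mathcal E_1)\,v+\int\dot\zeta_j\,\frac{\ell^2}{G}\,Bv .\tag{4.7}$$
The term $\partial_\theta\mathcal E_1$ is exponentially small by (2.8). For fixed $\rho$, Schwarz's inequality yields
$$|Q(m_j,v)|\le\big(c\,\delta\Lambda^{1/2}+o(1)\Lambda^{-1/2}\big)\|v\|_{H^1(\mathcal I_j)}=\delta^{1/2}\big(c\rho^{1/2}+o(1)\big)\|v\|_{H^1(\mathcal I_j)} .\tag{4.8}$$

For $v=m_j$ the second integral in (4.7) is nonnegative. Hence
$$Q(m_j)\ge\delta\int\zeta_j^2\,b\,\ell\,m\,dt-o(\delta).$$
By (4.3) and (4.4), replacing $b,\ell,m$ by $\bar b,\dot{\bar x},\dot{\bar\varphi}$ changes this integral by $O(\rho)$. Moreover $\bar b\,\dot{\bar\varphi}=\frac d{dt}\overline W_\alpha(\bar\varphi,\bar\alpha)+O(\delta)$ and $\ddot{\bar x}=O(\delta)$. Integrating by parts, and then using Lemma 3.4(a),(c) on the support of $\dot\zeta_j$, we find
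$$\begin{aligned}\int\zeta_j^2\,b\,\ell\,m\,dt&=-\int\frac{d(\zeta_j^2)}{dt}\,\dot{\bar x}\,\overline W_\alpha\,dt+O(\rho)\\&=P(\alpha^{(j)})\Big[\overline W_\alpha(\varphi_j^+,\alpha^{(j)})-\overline W_\alpha(\varphi_j^-,\alpha^{(j)})\Big]+O(\rho)+o(1).\end{aligned}$$
By (3.1), for small $\rho$ we obtain
$$Q(m_j)\ge c_1\delta,\tag{4.9}$$
with $c_1>0$ independent of $\rho$.

**4.6.** Given a compactly supported $v$, write $v=\sum_jz_jm_j+v^\perp$ with $z_j=v(t_j)/m(t_j)$. Then $v^\perp(t_j)=0$ for all $j$. Put $|z|^2=\sum z_j^2$. By (4.6), (4.8) and (4.9),
$$Q(v)\ge c_1\delta|z|^2+c_0\|v^\perp\|_{H^1}^2-2\delta^{1/2}\big(c\rho^{1/2}+o(1)\big)\,|z|\,\|v^\perp\|_{H^1}.$$
For small $\rho$, and then small $\delta$, the last term is at most half the sum of the first two. Since $\|v\|^2_{H^1}\le c(|z|^2+\|v^\perp\|_{H^1}^2)$, Proposition 4.2 follows. ∎

**4.7.** Let $v$ be a smooth function on the torus. Apply Proposition 4.2 to $\zeta(t/\Lambda')\,v(t,\beta_0+\lambda t)$, average over $\beta_0$, divide by $\Lambda'$, and let $\Lambda'\to\infty$. This gives
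$$\big\langle(Dv)^2+av^2-(Bv)^2/G\big\rangle\ge c\,\delta\,\big\langle v^2+(Dv)^2\big\rangle .\tag{4.10}$$
Add the square $\langle G(y+Bv/G)^2\rangle$. For complex $Y$, with conjugate $Y^*$, we obtain
$$\mathrm{Re}\,\mathcal Q(Y,Y^*)\ge c\,\delta\,\|Y\|^2 .\tag{4.11}$$

## §5. Tori, whiskers and Lyapunov exponents.

**5.1. Proposition.** *There is $A=A(\tau)$ with the following property. Let $q_0$ be as in Lemma 2.4, possibly with complex $\varepsilon$. Suppose that $|\ell|\ge c$ on the real torus, that (4.11) holds, and that (1.4) holds with $C\le1$. If*
$$\|\mathcal E(q_0)\|_{\sigma_0}\le C^4\delta^A,$$
*then (2.2) has a solution $q$, holomorphic on the strip of width $\delta^2/2$. On that strip $q-q_0$, $\partial_\theta(q-q_0)$ and $D\partial_\theta(q-q_0)$ are $O(\delta^3)$. The construction preserves reality and holomorphic dependence on $\varepsilon$.*

The proof is in Appendix A1.

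By (2.8) and Lemma 2.5, the smallness hypothesis holds with $C=e^{-s\eta^{-1/2}}$ for small $s$. If $M=0$, Lemma 3.4(c) gives $\bar a\ge c$ everywhere. Then $\sigma_1=c/\delta$, and $C=e^{-s/\eta}$ is allowed. The resulting torus is embedded, because $\ell>0$. This proves the first, third and fourth items of Theorem 1.4.

**5.2.** From now on the coefficients refer to the exact torus. They have changed by $O(\delta^3)$, so Proposition 4.2, (4.3), (4.4) and (4.10) still hold.

By (4.2), $\xi=wX+ve$ solves the variational equation along a flow line if and only if $p=Gy+Bv$ is constant and
$$Q(v,v')=-p\int Bv'/G\qquad\text{for all test functions }v' .\tag{5.1}$$
For $p=0$ this is a Sturm–Liouville equation with leading coefficient $\ell^2/G\ge c$.

Given a point of the torus, take it as the origin of time on its flow line and set
$$\Delta=\min\{Q(v):v(0)=1\}.$$
Then $c\,\delta\le\Delta\le c$. The minimizer has squared $H^1$ norm $O(\delta^{-1})$ and depends continuously on the point. Its right and left halves extend to solutions $v_s$ and $v_u$ of (5.1) with $p=0$.

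An $H^1$ solution on a half line that vanishes at the endpoint has $Q=0$, so it is zero. Hence $v_s$ and $v_u$ never vanish, and up to constant factors they do not depend on the origin of time. Therefore, for every $t$,
$$v_s(t)^2\le\|v_s\|^2_{H^1(t,\infty)}\le c\,\delta^{-1}v_s(t)^2 .$$
The middle term has derivative at most $-v_s(t)^2$. So it decays exponentially, uniformly over the torus, and so does $v_s$.

The ratio $\dot v_s/v_s$ is a continuous function on the torus. Thus $\dot v_s$ and $w_s=\int_t^\infty Bv_s/G$ decay at the same rate as $v_s$. This gives a continuous, uniformly contracted line bundle $E^s$. In the same way $v_u$ gives an expanded line bundle $E^u$.

An integration by parts shows that
$$\Delta=\frac{\ell^2}{G}\Big(\frac{\dot v_u}{v_u}-\frac{\dot v_s}{v_s}\Big).$$
The Wronskian $\Delta\,v_sv_u$ is constant along the line. So the means of $\dot v_u/v_u$ and $\dot v_s/v_s$ are opposite, and the Lyapunov exponents are $\pm\bar g$, with
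$$\bar g=\tfrac12\big\langle G\Delta/\ell^2\big\rangle>0 .\tag{5.2}$$

For $p=1$, equation (5.1) has an analytic solution $v$ on the torus, by (4.10) and the argument of §A1.2. The corresponding $w$ grows at most linearly. This solution and the tangent planes of the torus span a continuous invariant bundle $E^c$ with at most linear growth. It is complementary to $E^s\oplus E^u$ in the energy level.

We now use the strong stable manifold theorem [HPS, §5]. It applies to a compact invariant set of a smooth flow with such a splitting. It gives through each point a smooth curve, tangent to $E^s$ and depending continuously on the point, whose orbits approach the orbit of that point exponentially. Curves through different points of the torus are disjoint, since the motion on the torus is a rotation. Their union is the three-dimensional stable whisker. The unstable whisker is obtained in the same way.

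**5.3.** To prove (1.6), fix a small $\rho$. Take a point whose time distance from every $t_j$ is at least $2\rho/\delta$, and let $a_0$ be the value of $\bar a$ there. For $v$ supported within $\rho/\delta$ of that point, Lemma 3.4(c), (4.3) and (4.4) give
$$Q(v)=\big(1+O(\rho)+o(1)\big)\int(\dot v^2+a_0v^2).$$
The minimum of the last integral under $v(0)=1$ is $2\sqrt{a_0}$. Truncating its minimizer shows that $\Delta\le2\sqrt{a_0}+O(\rho)+o(1)$.

For the opposite inequality, apply (4.5) to the minimizer of $Q$, with $\zeta_0$ equal to 1 near the point and supported within $\rho/\delta$ of it. The term $Q(\zeta_1v)$ is nonnegative. The last term is $O\big((\delta/\rho)^2\delta^{-1}\big)=o(1)$. Hence
$$\Delta=2\sqrt{a_0}+O(\rho)+o(1).$$

At these points $G/\ell^2=1+o(1)$. The other points have relative measure $O(\rho)$, and $G\Delta/\ell^2$ is bounded. Insert this in (5.2), change variable from $t$ to $\bar\alpha$ by Lemma 3.4(a), and let $\rho\to0$. This gives (1.6).

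Together with Appendix A2, Theorem 1.4 is proved. ∎

## §6. Convergence of the Lindstedt series.

**6.1.** Let $\varepsilon$ be complex, with $|\varepsilon|<\varepsilon_0$. Seek $\bar\varphi$ and $\bar h=\bar\alpha-\omega_1\theta$, both $T$-periodic and holomorphic for $|\mathrm{Im}\,\theta|<r/\omega_1$, such that
$$\bar\varphi=(g_0^2-\partial_\theta^2)^{-1}\big(g_0^2\bar\varphi+\Pi W_\varphi\big),\qquad \bar h=-\delta^2\partial_\theta^{-2}\big(\Pi W_\alpha-\langle W_\alpha\rangle\big).\tag{6.1}$$
The derivatives of $W$ are evaluated at $\bar q+\tilde q$, and $\partial_\theta^{-2}$ acts on functions of zero mean. The two linear operators are convolutions of norm at most $g_0^{-2}$ and $c\,\delta^2T^2\le c$.

Since $\tilde q$ vanishes at $\varepsilon=0$, Schwarz's lemma gives $\tilde q=O(\varepsilon\delta^2)$. So the two brackets in (6.1) are $g_0^2(\bar\varphi-\sin\bar\varphi)+O(\varepsilon)$ and $O(\varepsilon)$. For small $\varepsilon_0$ independent of $\delta$, (6.1) is therefore a contraction on a ball of radius $c\varepsilon_0$. Its solution is holomorphic in $\varepsilon$.

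This solution satisfies $\ddot{\bar q}+\Pi g=(0,\kappa)$ for a constant $\kappa$. Invariance of $\mathcal S$ under translations of $\theta$ gives $\kappa\int_0^T\dot{\bar x}=0$. Hence $\kappa=0$, and (2.5) holds.

**6.2.** Lemma 2.4 applies with $\sigma_1=r/\omega_1$, so the error is at most $e^{-c/\eta}$. The quantities $m$, $Dm$, $\ell-\mu$ and $a-g_0^2$ are all $O(\varepsilon_0)$. Thus the real parts of $\mathcal Q$ and $Q$ are coercive, with constants independent of $\delta$.

Proposition 5.1 gives a solution that is holomorphic for $|\varepsilon|<\varepsilon_0$ and reduces to the unperturbed torus at $\varepsilon=0$. A shift of $\theta$ by $O(\delta^3)$ makes $\langle h\rangle=0$. The formal solution with this normalization is unique, so the Taylor series of our solution is the Lindstedt series.

For complex $\varepsilon$, define $\Delta$ as the value of $Q$ at its unique critical point on $\{v(0)=1\}$. That point exists by the Lax–Milgram lemma. Then (5.2) shows that $\bar g$ is holomorphic in the same disk, with $\bar g(0)=g_0$.

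**6.3.** Let $\varphi^0(t)=4\arctan e^{-g_0t}$, and fix $t_0$ with $\varphi^0(-t_0)>\frac32\pi$. For $t\ge-t_0$, add $(\varphi^0+\xi_1,\xi_2)$ to the coordinates $(\varphi,\alpha)$ of a motion on the torus, and require $\xi_1(0)=0$. The equations of motion become
$$\ddot\xi_1-g_0^2\cos\varphi^0\,\xi_1=N_1,\qquad\ddot\xi_2=N_2 .$$
The $N_i$ are holomorphic in $(\xi,\varepsilon)$. They are $O(\varepsilon_0\varphi^0)$ at $\xi=0$, and their Lipschitz constants in $\xi$ are $O(\varepsilon_0+|\xi|)$.

Use the norm $\sup e^{g_0t/2}|\xi(t)|$. The first homogeneous equation has the decaying solution $1/\cosh g_0t$, which is nonzero at $t=0$, and a solution growing like $e^{g_0t}$. So the first operator has a bounded inverse under the condition $\xi_1(0)=0$. The second is inverted by $\int_t^\infty(t'-t)N_2\,dt'$.

For small $\varepsilon_0$ independent of $\eta$, this is a contraction. Its fixed point is holomorphic in $\varepsilon$, and it parametrizes the stable whisker by $t$ and the phase on the torus. The other branch and the unstable whisker follow on replacing $\varphi^0(t)$ by $\pm\varphi^0(\pm t)$. Theorem 1.5 is proved. ∎

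**6.4. Remarks.** (1) The order of the radius in Theorem 1.5 cannot be improved in general. For $f=\cos\alpha_1$ the equation is $J_0\mu^2h''=\varepsilon\sin(\psi_1+h)$. As for the semistandard map, the highest harmonics of each order satisfy a closed equation, and their sum is
$$2i\log\Big(1+\frac{\varepsilon e^{i\psi_1}}{4J_0\mu^2}\Big).$$
So the radius is at most $4J_0\mu^2$, although every real $\varepsilon$ is regular for this $f$.

(2) In Theorem 1.4, $s$ and $\eta_0$ depend on $\varepsilon$, and nothing is claimed at non-regular values. With switching points, $s$ must be small. Without them, the result covers $C=\Omega e^{-s\eta^{-1/2}}$ for all $\Omega,s>0$.

(3) We do not study the splitting. The last item of [GGM1, Theorem 1.4], which comes from [GGM2], is not extended here.

## Appendix A1. The Newton scheme.

**A1.1.** Let $q$ be holomorphic on a strip of width $\sigma\le\delta^2$. Suppose that $q-q_0$, $\partial_\theta(q-q_0)$ and $D\partial_\theta(q-q_0)$ are bounded there by $2\delta^3$.

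Consider any imaginary translate of the real torus inside this strip. By (2.7) and Cauchy's estimate, the coefficients $m,Dm,\ell,a$ on it differ by $O(\delta^2)$ from those of $q_0$ on the real torus. So $|\ell|\ge c$ and (4.11) hold on every such translate, with constants independent of the step.

**A1.2.** Write $\mathcal E=\mathcal E(q)$. We have $\langle X\cdot\mathcal E\rangle=0$, because
$$\langle X\cdot D^2q\rangle=-\tfrac12\big\langle\partial_\theta(Dq\cdot Dq)\big\rangle=0,\qquad X\cdot\nabla U=\partial_\theta\,U(q,\beta).$$
So we can define $p=-D^{-1}(X\cdot\mathcal E)$.

Let $\mathcal X$ be the Hilbert space of pairs $Y=(y,v)$ with $\langle y\rangle=0$ and $\|Y\|<\infty$. By Lax–Milgram there is a unique $Y\in\mathcal X$ with
$$\mathcal Q(Y,Y')=\langle p\,y'+\mathcal E_1v'\rangle\qquad\text{for all }Y'=(y',v')\in\mathcal X .\tag{A1.1}$$

Solve the same problem with all coefficients and data translated by $z\in\mathbb C^2$, where $|\mathrm{Im}\,z_i|<\sigma'<\sigma$. The solution $Y_z$ is holomorphic in $z$, and
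$$\|Y_z\|\le c\,\delta^{-1}\big(\|p\|_{\sigma'}+\|\mathcal E\|_{\sigma'}\big).$$
For real $z$ it is the translate of $Y$. Its Fourier coefficients are therefore those of $Y$ multiplied by $e^{i(kz_1+\nu z_2)}$, for all $z$. Hence the coefficients of $Y$ are bounded by the right side above times $e^{-\sigma'(|k|+|\nu|)}$.

In particular $Y$ is analytic, and (A1.1) says that
$$Gy+Bv-p=\mathrm{const},\qquad -D^2v+av-D(my)-y\,Dm=\mathcal E_1 .$$
Set $w=D^{-1}y$ and $\xi=wX+ve$. By (4.2),
$$X\cdot(\mathcal E+\mathcal L\xi)=\xi\cdot\partial_\theta\mathcal E,\qquad e\cdot(\mathcal E+\mathcal L\xi)=w\,\partial_\theta\mathcal E_1 .\tag{A1.2}$$
Since $|\ell|\ge c$, these two components bound $\mathcal E+\mathcal L\xi$.

**A1.3.** Allow a loss of width $d<\sigma$. Since $d\le\delta^2$, constants and powers of $\delta^{-1}$ can be absorbed into powers of $d^{-1}$. Each differentiation or summation of a Fourier series costs a power of $d^{-1}$. By (1.4), each of the two operators $D^{-1}$ also costs a factor $C^{-1}$.

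So there is $A_1=A_1(\tau)$ such that $w$, $\xi$, $\partial_\theta\xi$ and $D\partial_\theta\xi$ are bounded by $C^{-2}d^{-A_1}\|\mathcal E\|_\sigma$ on the strip of width $\sigma-d$. By (A1.2) and Taylor's formula, there is $A_2\ge A_1$ such that
$$\|\mathcal E(q+\xi)\|_{\sigma-d}\le C^{-4}d^{-A_2}\|\mathcal E\|_\sigma^2 .$$

Start from $q_0$ with $\sigma=\delta^2$, and iterate with losses $d_i=2^{-i-2}\delta^2$ for $i\ge0$. Let $\kappa_i$ be the norm of the $i$-th error, and put $\vartheta_i=C^{-4}d_{i+1}^{-A_2}\kappa_i$. Since $d_id_{i+2}=d_{i+1}^2$, we have $\vartheta_{i+1}\le\vartheta_i^2$. The $i$-th correction is bounded by $\vartheta_i$.

With $A=2A_2+4$ the hypothesis gives $\vartheta_0\le\delta^3$. The corrections then sum to at most $2\delta^3$, so the assumption of §A1.1 holds at every step. The iterates converge uniformly on the strip of width $\delta^2/2$ to a solution of (2.2). Each step preserves reality and holomorphy in $\varepsilon$. Proposition 5.1 is proved. ∎

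## Appendix A2. Generic perturbations.

**A2.1.** Let $\mathcal P$ be the space of real trigonometric polynomials $\overline W(\varphi,\alpha)$ of degrees at most $N_0$ in $\varphi$ and $N$ in $\alpha$, or its even subspace. By the Tarski–Seidenberg theorem, the elements that violate the definition in §1.3 form a semialgebraic set $\mathcal B$. We show below that $\mathcal B$ has measure zero. It then lies in the zero set of a nonzero polynomial $F$.

Let $\bar f$ be the mean of $f$ over $\beta$. The map $f\mapsto\bar f$ is onto $\mathcal P$. Hence
$$F\big(g_0^2(\cos\varphi-1)+\varepsilon\bar f/J_0\big)$$
is, at $\varepsilon=1$, a nonzero polynomial in $f$. For $f$ outside its zero set, the same expression is a nonzero polynomial in $\varepsilon$. Its finitely many roots include all non-regular values.

**A2.2.** A smooth family of linear subspaces of codimension $k$, depending on fewer than $k$ parameters, has a union of measure zero.

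In the even case, first assume $\alpha\ne0,\pi$. Then, as in the general case, $\overline W(\cdot,\alpha)$ is an arbitrary trigonometric polynomial of degree at most $N_0$. On such polynomials any $2N_0+1$ Hermite interpolation conditions are independent.

If $N_0=1$, regularity fails at $\alpha$ only when $\overline W(\cdot,\alpha)$ is constant. This imposes two conditions, with one parameter. If $N_0\ge2$, there are three ways to fail.

- *A degenerate maximum.* The first three $\varphi$-derivatives vanish. These are three conditions, with two parameters.
- *Three nondegenerate global maxima.* This requires $N_0\ge3$, and imposes five conditions, with four parameters.
- *Two global maxima $\varphi_1,\varphi_2$ with equal $\overline W_\alpha$.* There are three parameters, three conditions on $\overline W(\cdot,\alpha)$, and a fourth condition on $\overline W_\alpha$.

The fourth condition is independent of the other three. In the general case, add to $\overline W(\varphi,\alpha')$ a multiple of $\sin(\alpha'-\alpha)\cos\varphi$ or of $\sin(\alpha'-\alpha)\sin\varphi$. In the even case, add a multiple of $(\cos\alpha'-\cos\alpha)\cos\varphi$. This works unless $\varphi_2=-\varphi_1$. In that case only two parameters remain, and the first three conditions suffice.

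**A2.3.** It remains to treat $\alpha=0,\pi$ in the even case. There $\overline W=p(\cos\varphi)$, with $p$ an arbitrary polynomial of degree at most $N_0$. Independently of $p$, the function $\overline W_\alpha$ is an arbitrary odd trigonometric polynomial of degree at most $N_0$.

Replace $p(y)$ by $p(y)+ty$. Its maximum over $[-1,1]$ is a convex function of $t$, hence differentiable almost everywhere. So the maximum point is unique for almost every $t$. Also, for all but finitely many $t$, the derivative $p'+t$ has only simple zeros and does not vanish at $\pm1$.

For such $t$, a maximum at an endpoint gives one nondegenerate maximum of $\overline W$. An interior maximum gives two nondegenerate maxima $\pm\varphi_1$, at which $\overline W_\alpha$ takes opposite values. These values are nonzero for almost every choice of $\overline W_\alpha$. Hence $\mathcal B$ has measure zero. ∎

## References

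[A] Angenent, S.: *Nonlinear analytic semiflows*, Proc. Roy. Soc. Edinburgh A **115** (1990).

[AMP] Angenent, S., Mallet-Paret, J., Peletier, L.A.: *Stable transition layers in a semilinear boundary value problem*, J. Differential Equations **67** (1987).

[BB] Berti, M., Bolle, P.: *A functional analysis approach to Arnold diffusion*, Ann. Inst. H. Poincaré Anal. Non Linéaire **19** (2002), 395–450.

[BGW] Bartuccelli, M., Gentile, G., Wright, J.A.: *Stable dynamics in forced systems with sufficiently high/low forcing frequency*, arXiv:1506.08012.

[Ch] Cheng, C.-Q.: *Uniform hyperbolicity of invariant cylinder*, arXiv:1509.03160.

[FLS] Fontich, E., de la Llave, R., Sire, Y.: *Construction of invariant whiskered tori by a parameterization method. Part I*, arXiv:0903.0311.

[GGM1] Gallavotti, G., Gentile, G., Mastropietro, V.: *Lindstedt series and Hamilton–Jacobi equation for hyperbolic tori in three time scales problems*, arXiv:chao-dyn/9812004.

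[GGM2] Gallavotti, G., Gentile, G., Mastropietro, V.: *Pendulum: separatrix splitting*, arXiv:chao-dyn/9709004.

[GGM3] Gallavotti, G., Gentile, G., Mastropietro, V.: *Hamilton–Jacobi equation, heteroclinic chains and Arnol'd diffusion in three time scales systems*, arXiv:chao-dyn/9801004.

[Gu] Gulkanov, A.: *Asymptotics of separatrix splitting in Gallavotti's problem*, arXiv:2611.40132.

[HPS] Hirsch, M., Pugh, C., Shub, M.: *Invariant manifolds*, Lecture Notes in Mathematics **583**, Springer, 1977.

[KZ] Kaloshin, V., Zhang, K.: *A strong form of Arnold diffusion for two and a half degrees of freedom*, arXiv:1212.1150.

[LM] Levi, M., Moser, J.: *A Lagrangian proof of the invariant curve theorem for twist mappings*, Proc. Sympos. Pure Math. **69** (2001).

[MM] Modica, L., Mortola, S.: *Un esempio di Γ-convergenza*, Boll. Un. Mat. Ital. B **14** (1977).

[N] Neishtadt, A.I.: *The separation of motions in systems with rapidly rotating phase*, J. Appl. Math. Mech. **48** (1984), 133–139.

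[Pr] Procesi, M.: *Exponentially small splitting and Arnold diffusion for multiple time scale systems*, Rev. Math. Phys. **15** (2003).

[SZ] Salamon, D., Zehnder, E.: *KAM theory in configuration space*, Comment. Math. Helv. **64** (1989).
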